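\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\EM}{\mathbf{K}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\ab}{\textup{-ab}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\inv}{inv}

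\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\title{Homotopy Obstructions for Singular Varieties\\ and over Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
For smooth geometrically connected varieties over number fields, Harpaz and Schlank identified their homotopy and homology obstructions with the \'etale-Brauer, Brauer--Manin and finite descent obstructions. We prove such identifications for every scheme over every global field, $p$-primary part included, by testing adelic points against higher stacks for the flat topology. With the original definitions we obtain the theorem for normal varieties over number fields, and its exact replacement in characteristic $p$. Examples show that the remaining changes are necessary. In particular, over every number field there is a singular projective variety whose lack of rational points is explained by the original \'etale homotopy obstruction and not by the \'etale-Brauer obstruction.

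\tableofcontents

\section{Introduction}

\subsection{Classical and Homotopical Obstructions -- Overview}

Let $K$ be a global field of characteristic $p\ge 0$, with ring of adeles $\A$, and let $X$ be a $K$-scheme. The classical obstructions to the local-global principle are subsets of $X(\A)$ which contain $X(K)$. The Brauer group gives Manin's set $X(\A)^{\Br}$. Descent under finite and finite commutative group schemes gives $X(\A)^{\fin}$ and $X(\A)^{\fin\ab}$. Applying the Brauer--Manin obstruction to finite torsors, as Skorobogatov did in \cite{Sk99}, gives $X(\A)^{\fin,\Br}$.

Harpaz and Schlank \cite{HS} used homotopy fixed points on a relative \'etale homotopy type to define two further sequences of sets. We denote them by $X(\A)^{h,n}_{\HS}$ and $X(\A)^{\ZZ h,n}_{\HS}$, omitting $n$ when $n=\infty$. Their main theorem concerns a smooth geometrically connected variety over a number field. It says that these sets are $X(\A)^{\fin}$ and $X(\A)^{\fin\ab}$ for $n=1$, and $X(\A)^{\fin,\Br}$ and $X(\A)^{\Br}$ for $2\le n\le\infty$.

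The classical sets have since been compared with each other in growing generality. The theorem of Demarche \cite{De} and Skorobogatov \cite{Sk09} on the descent obstruction was extended to smooth quasi-projective varieties in \cite{CDX}, and to iterated descent in \cite{Cao}. Classes of stacks over number fields are treated in \cite{LWZ,LLLZ}. The homotopical side was developed in \cite{BS,Pr,CoS}. To our knowledge, the comparison between the two sides has stayed within its original hypotheses.

These hypotheses matter. Smoothness makes the \'etale homotopy type profinite and $H^2(X,\Gm)$ torsion. In characteristic $p$, the $p$-part of the Brauer group comes from flat cohomology. Moreover a finite torsor over a smooth variety can then be singular, so the function field case leads to singular schemes anyway.

\subsection{Our Results}

Throughout, $\Br X$ is the \textbf{torsion} subgroup of $H^2(X,\Gm)$. For a smooth variety this is the whole group. We write $\Br_{p'}X$ for its prime-to-$p$ part. The superscript $\fin$ refers to all finite group schemes, and $\et$ to the finite \'etale ones. If $p=0$ these distinctions disappear.

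We test adelic points against \textbf{$K$-spaces}. These are connected truncated higher stacks over $K$ whose fundamental group is a finite group scheme, and whose higher homotopy groups are affine algebraic groups of finite exponent. If $p=0$, they are just connected Galois-equivariant homotopy types with finitely many non-trivial homotopy groups, all finite. Let $X(\A)^{h,n}$ be the set of adelic points which become rational under every map from $X$ to an $n$-truncated $K$-space. Using only abelian $K$-spaces gives $X(\A)^{\ZZ h,n}$. Precise definitions are in \S\ref{s:spaces} and \S\ref{s:obs}.

\begin{thm}\label{t:A}
Let $K$ be any global field and $X$ any $K$-scheme. Then
\begin{align*}
X(\A)^{h}&=X(\A)^{\fin,\Br}, & X(\A)^{\ZZ h}&=X(\A)^{\Br},\\
X(\A)^{h,1}&=X(\A)^{\fin}, & X(\A)^{\ZZ h,1}&=X(\A)^{\fin\ab}.
\end{align*}
For $n\ge2$ one has $X(\A)^{h,n}=X(\A)^h$ and $X(\A)^{\ZZ h,n}=X(\A)^{\ZZ h}$.
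\end{thm}

The same method computes the original sets for geometrically unibranch varieties, in particular for normal ones.

\begin{thm}\label{t:B}
Let $X$ be a geometrically connected, geometrically unibranch variety over a global field. Then
\begin{align*}
X(\A)^{h}_{\HS}&=X(\A)^{\et,\Br_{p'}}, & X(\A)^{\ZZ h}_{\HS}&=X(\A)^{\Br_{p'}}\cap X(\A)^{\et\ab},\\
X(\A)^{h,1}_{\HS}&=X(\A)^{\et}, & X(\A)^{\ZZ h,1}_{\HS}&=X(\A)^{\et\ab},
\end{align*}
and both sequences are constant from $n=2$ on. If $p=0$, these are the four sets of Theorem \ref{t:A}.
\end{thm}

The case where $p=0$ and $X$ is smooth is the main theorem of \cite{HS}. For $p>0$, the higher homotopy groups in Theorem \ref{t:A} may have positive dimension. The next result says when finite ones are enough.

\begin{thm}\label{t:C}
Let $X$ be a scheme over a global field.
\begin{enumerate}
\item The $K$-spaces with finite homotopy groups and \'etale fundamental group cut out the usual \'etale-Brauer set $X(\A)^{\et,\Br}$.
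\item If $X$ is proper or affine, the $K$-spaces with finite homotopy groups cut out $X(\A)^{\fin,\Br}$.
\end{enumerate}
\end{thm}

One would like the theorem of \cite{HS} to hold word for word for all geometrically connected varieties over all global fields. This is false, and each of the modifications above is needed.

\begin{thm}\label{t:D}\leavevmode
\begin{enumerate}
\item Over every number field there is a geometrically connected projective variety with
$$X(\A)^{h}_{\HS}=X(\A)^{h,1}_{\HS}=\emptyset,\qquad X(\A)^{\fin,\Br}=X(\A)\neq\emptyset .$$
This remains true if $\Br$ is replaced by all of $H^2(-,\Gm)$.
\item Over every number field there is a normal cubic threefold $X$ with a point of $X(\A)^h_{\HS}$ which is not orthogonal to $H^2(X,\Gm)$.
\item Over every global function field there are smooth, geometrically integral, quasi-projective varieties $Y$ and $X$ such that $Y(\A)^h_{\HS}\not\subseteq Y(\A)^{\Br}$, and such that the $K$-spaces with finite homotopy groups cut out a set strictly larger than $X(\A)^{\fin,\Br}$.
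\end{enumerate}
\end{thm}

Thus, for varieties which are not unibranch, the original \'etale homotopy obstruction can be strictly stronger than the \'etale-Brauer obstruction. We do not give a classical description of it in that range.

We introduce $K$-spaces in \S\ref{s:spaces} and the obstructions in \S\ref{s:obs}. In \S\ref{s:comp} we prove a finiteness theorem and compare our sets with those of \cite{HS}. Finite descent, the homology obstruction and the homotopy obstruction are treated in \S\ref{s:fin}, \S\ref{s:homology} and \S\ref{s:homotopy}. Theorem \ref{t:D} is proved in \S\ref{s:ex}.

\section{$K$-Spaces}\label{s:spaces}

We write $\Gamma$ for the absolute Galois group of $K$ and $\Gamma_v$ for a decomposition group at $v$. A variety is a reduced separated scheme of finite type. A stack is a sheaf of spaces on the big fppf site of $K$. Cohomology is fppf cohomology; for smooth coefficients it agrees with \'etale cohomology. Complexes are indexed homologically. The Cartier dual of $N$ is $\widehat N$, and $(-)^\vee=\Hom(-,\QQ/\ZZ)$.

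\subsection{Definitions and Postnikov Towers}\label{ss:post}

\begin{define}
A \textbf{$K$-space} is a truncated stack $\Y$ such that the sheaf $\pi_0\Y$ is a point, and the following holds at some (by descent, any) base point over a finite extension of $K$: the sheaf $\pi_1$ is a finite group scheme, and for $i\ge2$ the sheaf $\pi_i$ is an affine group scheme of finite type and finite exponent. We call $\Y$ \textbf{finite} if all $\pi_i$ are finite, and \textbf{\'etale} if they are all \'etale.
\end{define}

If $p=0$, every $K$-space is \'etale.

\begin{define}
Let $C$ be a bounded complex of finite commutative $K$-group schemes in degrees $\ge1$. The Dold--Kan correspondence gives a group stack $|C|$ with $\pi_0(|C|(T))=\HH^0(T,C)$. An \textbf{abelian} $K$-space is a torsor under such a $|C|$. It is \textbf{\'etale abelian} if the terms of $C$ can be taken \'etale.
\end{define}

Each of these classes is stable under the Postnikov truncations $P_n$. We use the following facts about gerbes \cite[\S7.2.2]{Lu}. The stack $P_1\Y$ is a finite gerbe, and a $K$-point with automorphism group $G$ identifies it with $\B G$. For $n\ge2$, the fibre $\F$ of $P_n\Y\to P_{n-1}\Y$ over a $K$-point is an $n$-gerbe banded by a $K$-form $M$ of $\pi_n\Y$. It has a class in $H^{n+1}(K,M)$, which vanishes over a field $L/K$ exactly when $\F(L)\ne\emptyset$. A $K$-point identifies $\F$ with the Eilenberg--MacLane stack $\EM(M,n)$, which represents $H^n(-,M)$.

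\subsection{Results from Arithmetic Duality}

Let $M$ be a commutative affine $K$-group scheme of finite type and finite exponent. The letter $S$ denotes a finite set of places containing the archimedean ones and at least one other, and $\OO_S$ is the ring of $S$-integers. We tacitly choose flat models over some $\OO_S$. A class over $K_v$ is \textbf{integral} if it comes from $\OO_v$.

\begin{enumerate}
\item[(A1)] For $i\ge3$ the map $H^i(K,M)\to\prod_vH^i(K_v,M)$ is a bijection of finite groups. For $p=0$ see \cite[I.4.10]{Mi}. For $p>0$ both sides vanish. Indeed, over a separably closed field $H^1(M)$ is $p$-primary and $H^{\ge2}(M)=0$, while $K$ and $K_v$ have $\mathrm{cd}=2$ and $\mathrm{cd}_p=1$.

\item[(A2)] One has $H^2(\OO_v,M)=0$ \cite[Cor.~2.9]{Ce15}. The sequence
$$H^2(K,M)\longrightarrow\bigoplus_vH^2(K_v,M)\longrightarrow\Hom(M,\Gm)^\vee,$$
whose second map is the sum of local invariants, is exact, and its first map has finite kernel (\cite[I.4.10]{Mi} for $p=0$, \cite[\S1.2]{Ro} for $p>0$).

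\item[(A3)] For finite $M$, only finitely many classes in $H^1(K,M)$ have prescribed values on $S$ and are integral outside $S$. Indeed, such classes map into a compact subset of $H^1(\A,M)$, and $H^1(K,M)\to H^1(\A,M)$ has finite kernel and closed discrete image \cite[\S\S3--4]{Ce15}.

\item[(A4)] Let $H^r_c(\OO_S,-)$ be the cohomology of the homotopy fibre of $R\Gamma(\OO_S,-)\to\bigoplus_{v\in S}R\Gamma(K_v,-)$, with Tate cohomology at the archimedean places. For $N$ finite flat commutative over $\OO_S$ and $0\le r\le3$, the canonical pairing gives a bijection $H^r_c(\OO_S,N)\to H^{3-r}(\OO_S,\widehat N)^\vee$ \cite[Thm.~1.1]{DH}. The boundary of a family $(a_v)_{v\in S}$ pairs with $b$ to $\pm\sum_{v\in S}\inv_v(a_v\cup b)$.
\end{enumerate}

Finally, if $N$ is finite commutative, a class in $H^2(K,N)$ dies over a finite separable extension $L$. It is therefore killed by the embedding of $N$ in the finite group scheme $\Res_{L/K}N_L$. We call this \textbf{effacing} the class.

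\section{The Obstruction Sets}\label{s:obs}

Unless stated otherwise, $X$ is an arbitrary $K$-scheme.

\subsection{The Classical Sets}

\begin{lem}\label{l:adelic}
Let $x\in X(\A)$.
\begin{enumerate}
\item Let $C$ be a bounded complex of commutative affine algebraic $K$-groups and $\alpha\in\HH^i(X,C)$. Then $\alpha(x_v)$ is integral for almost all $v$.
\item Let $Y\to X$ be finite locally free. The lifts of $x$ to $Y(\A)$ form the profinite set $\prod_vY_{x_v}(K_v)$. For $\beta\in\Br Y$, the function $y\mapsto\sum_v\inv_v\beta(y_v)$ is locally constant on this set.
\end{enumerate}
\end{lem}
\begin{proof}
The ring $\A$ is the filtered union of the rings $\A_S=\prod_{v\in S}K_v\times\prod_{v\notin S}\OO_v$. Hence $x^*\alpha$, the scheme $x^*Y$ and the class of $\beta$ on it descend to some $\A_S$ (see \cite[Lemma 2.1]{Ce15}). This gives (1). For $v\notin S$, every $K_v$-point of the finite model of $x^*Y$ is an $\OO_v$-point, and $\beta$ vanishes on it because $\Br\OO_v=0$. Points of an affine scheme commute with products of rings, so (2) follows.
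\end{proof}

In particular the Brauer--Manin pairing is defined, and with it $X(\A)^{\Br}$ and $X(\A)^{\Br_{p'}}$. A torsor $Y\to X$ under a finite $K$-group scheme $G$ is a map $X\to\B G$. Its twists $Y^\sigma$ are the fibres of this map over the points $\sigma\in\B G(K)$. Put
$$X(\A)^{\fin,\Br}=\bigcap_{G,\,Y}\ \bigcup_\sigma\ \mathrm{Im}\left(Y^\sigma(\A)^{\Br}\to X(\A)\right).$$
The other classical sets are obtained by restricting $G$, and by replacing $\Br$ with $\Br_{p'}$ or omitting it.

\subsection{The Homotopy and Homology Sets}

\begin{define}
A point $x\in X(\A)$ \textbf{survives} a map of stacks $f:X\to\Y$ if there is $a\in\Y(K)$ such that $a$ and $f(x_v)$ have the same class in $\pi_0(\Y(K_v))$ for every $v$. For $1\le n\le\infty$, the set $X(\A)^{h,n}$ consists of the points which survive all maps to $n$-truncated $K$-spaces. The set $X(\A)^{\ZZ h,n}$ is defined in the same way with abelian $K$-spaces. A subscript $\et$ means that only \'etale, respectively \'etale abelian, $K$-spaces are used.
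\end{define}

By Lemma \ref{l:adelic}(2), $x$ survives $X\to\B G$ exactly when it lifts to an adelic point of some twist of the torsor.

The next statement is the analogue of the truncation result of \cite[\S4]{HS}. It shows that all our sequences are constant from $n=2$ on.

\begin{prop}\label{p:two}
Let $f:X\to\Y$ be a map to a $K$-space. If $x$ survives $X\to P_2\Y$, then it survives $f$.
\end{prop}
\begin{proof}
Let $n\ge3$, and suppose that $a\in P_{n-1}\Y(K)$ agrees with the image of $x$ at every place. Let $\F$ be the fibre of $P_n\Y\to P_{n-1}\Y$ over $a$, with band $M$. Choosing a path at each place, we obtain points $z_v\in\F(K_v)$ which map to the images of the $x_v$. The class of $\F$ in $H^{n+1}(K,M)$ is thus locally trivial, and so trivial by (A1). Hence $\F\simeq\EM(M,n)$. By (A1) again, $(z_v)\in\prod_vH^n(K_v,M)$ comes from a point of $\F(K)$. So $x$ survives $X\to P_n\Y$, and we conclude by induction.
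\end{proof}

\section{Comparison with the \'Etale Homotopy Type}\label{s:comp}

\subsection{A Finiteness Theorem}

Over number fields the following is due to Harpaz and Schlank \cite[Prop.~1.4]{HS}.

\begin{prop}\label{p:finite}
For a finite $K$-space $\Y$, the map $\pi_0(\Y(K))\to\prod_v\pi_0(\Y(K_v))$ has finite fibres.
\end{prop}
\begin{proof}
Let $\Y$ be $n$-truncated. We use induction on $n$.

For $n=1$, take a base point in the fibre under consideration. We must show that a finite group scheme $G$ has only finitely many everywhere locally trivial torsors $Z$. Let $L/K$ be finite Galois with $\pi_0(G)_L$ constant. By Chebotarev's theorem, $\pi_0(Z)_L$ is a trivial torsor. So the residue fields of $Z_L$ are purely inseparable over $L$. The completions of $L$ are separable over $L$, and therefore $Z(L)\ne\emptyset$. Thus $Z$ comes from the finite set $H^1(\Gal(L/K),G(L))$.

Let $n\ge2$. By induction it is enough to fix $a\in\Y(K)$ and count the classes which agree with $a$ both locally and in $\pi_0(P_{n-1}\Y(K))$. They come from elements $m\in H^n(K,M)$, where $M=\pi_n(\Y,a)$. For $n\ge3$ this group is finite by (A1).

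For $n=2$, the fibre sequence $\EM(M,2)\to\Y\to\B G$ has a connecting map $G\to\EM(M,2)$. This is a class $c\in H^2(G,M)$ on the scheme $G$. The condition at $v$ says that $m_v$ lies in the finite set $c(G(K_v))$. The scheme $G$ has finitely many residue fields, and on each of them $c$ vanishes at almost all places. So $c(G(K_v))=\{0\}$ for almost all $v$. There are thus finitely many possibilities for $(m_v)$, and by (A2) for $m$.
\end{proof}

\subsection{The Original Obstructions}\label{ss:orig}

Let $X$ be a variety. For an \'etale hypercovering $\U\to X$, let $\X_\U$ be a Kan replacement of the simplicial $\Gamma$-set of geometric connected components of $\U$. By the definition in \cite[\S3]{HS}, an adelic point $x$ lies in $X(\A)^{h,n}_{\HS}$ if some element of
$$\lim_{\U,\ k\le n}\pi_0\left((P_k\X_\U)^{h\Gamma}\right)$$
restricts on each $\Gamma_v$ to the class of $x_v$. Using $P_k(\ZZ\X_\U)$ gives $X(\A)^{\ZZ h,n}_{\HS}$. These definitions make sense for all varieties over all global fields.

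A truncated Kan simplicial $\Gamma$-set $\mathbf S$ is a simplicial \'etale $K$-scheme. It presents a stack for the \'etale topology, whose points over a field are the homotopy fixed points of the Galois group. The map $\U\to\X_\U$ presents a map $X\to P_k\X_\U$, which induces the map of \cite{HS} on points. Conversely, by Verdier's hypercovering theorem \cite[\S7]{DHI}, every map from $X$ to the stack of $\mathbf S$ is represented by a simplicial map $\U\to\mathbf S$ for some $\U$. It therefore factors through $\X_\U$.

The connected $\mathbf S$ with finite homotopy groups present exactly the \'etale $K$-spaces. This follows by induction on the Postnikov tower, since \'etale and fppf cohomology agree for \'etale coefficients.

\begin{prop}\label{p:comp}
Let $X$ be a geometrically connected, geometrically unibranch variety and $1\le n\le\infty$. Then
$$X(\A)^{h,n}_{\HS}=X(\A)^{h,n}_{\et},\qquad X(\A)^{\ZZ h,n}_{\HS}=X(\A)^{\ZZ h,n}_{\et}.$$
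\end{prop}
\begin{proof}
The connected components of an \'etale scheme over $X_{K^s}$ correspond to its generic points. Hence $\X_\U$ is equivalent to the quotient of a contractible, levelwise finite Kan complex by the absolute Galois group of $K^s(X)$. Such a quotient is connected and has finite homotopy groups \cite[Thms.~11.1, 11.2]{AM}. So $P_k\X_\U$ is an \'etale $K$-space.

The degree $0$ part of $P_k(\ZZ\X_\U)$ corresponds to a complex of $\Gamma$-modules with finite homology, in degrees $1,\dots,k$. Such a complex is quasi-isomorphic to a complex of finite modules in these degrees: resolve by torsion injectives, truncate, and pass to a finite subcomplex. So the degree $1$ part, to which $X$ maps, is an \'etale abelian $K$-space.

Let $x$ lie in one of the sets on the right. For each $(\U,k)$, the global classes which agree locally with $x$ form a non-empty set, which is finite by Proposition \ref{p:finite}. The inverse limit of these sets is non-empty, so $x$ lies in the corresponding set on the left.

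Conversely, a map from $X$ to a $k$-truncated \'etale $K$-space factors through some $P_k\X_\U$. This proves the first equality. A map to $\EM(N,k)$, with $N$ finite \'etale commutative, has a simplicial module as target. It extends linearly, and so factors through some $P_k(\ZZ\X_\U)$. By Theorem \ref{t:homology}, whose proof does not use this proposition, these maps with $k\le\min(n,2)$ already cut out $X(\A)^{\ZZ h,n}_{\et}$.
\end{proof}

\section{Finite Descent and Gerbes}\label{s:fin}

\begin{thm}\label{t:fin}
One has $X(\A)^{h,1}=X(\A)^{\fin}$ and $X(\A)^{h,1}_{\et}=X(\A)^{\et}$.
\end{thm}

A finite gerbe with a $K$-point is of the form $\B G$. So the theorem follows from the next proposition. The argument for its first part is that of Harari and Stix \cite{HaSt}.

\begin{prop}\label{p:neutral}
Let $X\to\G$ be a map to a finite gerbe. Then $\G(K)\ne\emptyset$ in each of the following cases:
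\begin{enumerate}
\item $\G$ is \'etale and $X(\A)^{\et}\ne\emptyset$;
\item $X(\A)^{\fin}\ne\emptyset$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $x\in X(\A)^{\et}$. The fundamental group $\Pi$ of $\G$ has a surjection $\rho:\Pi\to\Gamma$ with finite kernel, and we need a continuous section. The points $x_v$ give sections $s_v:\Gamma_v\to\Pi$.

For $N\subseteq\Pi$ open and normal, let $\Phi_N$ be the set of continuous homomorphisms $\Gamma\to\Pi/N$ whose restriction to each $\Gamma_v$ is conjugate to $s_v \bmod N$. It is non-empty, because $x$ survives $X\to\G\to\B(\Pi/N)$. A Galois extension is determined by its completely split places. So all elements of $\Phi_N$ have the same kernel, and $\Phi_N$ is finite.

Choose $\phi\in\lim_N\Phi_N$ and put $\psi=\rho\phi:\Gamma\to\Gamma$. Let $\Lambda\subseteq\Gamma$ be open and normal, and take $N=\rho^{-1}(\Lambda)$. Then $\Phi_N$ contains the projection to $\Gamma/\Lambda$. Hence $\psi \bmod \Lambda$ has kernel $\Lambda$, and is therefore onto. It follows that $\psi$ is an automorphism, and $\phi\psi^{-1}$ is a section.

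(2) Let $x\in X(\A)^{\fin}$. Let $\G\to\mathcal E$ be the \'etale gerbe obtained by dividing the automorphism groups by their identity components. By (1) there is $e\in\mathcal E(K)$. The fibre $\G_e$ is a finite gerbe, hence a smooth algebraic stack. So it has a point over a finite separable extension $L$, of degree $d$ say. Put
$$\G'=\Res_{L/K}(\G_L)\times_{\Res_{L/K}(\mathcal E_L)}\mathcal E .$$
By construction $\G'(K)\neq\emptyset$. Over $K^s$, write $\G=\B G$ and $\mathcal E=\B E$. Then $\G\to\G'$ is induced by the diagonal $G\to G^d\times_{E^d}E$. So $\G'$ is a finite gerbe, and the fibres of $\G\to\G'$ are finite schemes with a single geometric point.

Since $\G'$ has a $K$-point, $x$ survives $X\to\G'$. Thus the fibre $Z$ over some $a\in\G'(K)$ has a $K_v$-point. The residue field of $Z$ is purely inseparable over $K$ and embeds in $K_v$, so it equals $K$. Hence $Z(K)\neq\emptyset$.
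\end{proof}

\section{The Homology Obstruction and the Brauer--Manin Obstruction}\label{s:homology}

\begin{thm}\label{t:homology}
One has
\begin{align*}
X(\A)^{\ZZ h,1}&=X(\A)^{\fin\ab}, & X(\A)^{\ZZ h}&=X(\A)^{\Br},\\
X(\A)^{\ZZ h,1}_{\et}&=X(\A)^{\et\ab}, & X(\A)^{\ZZ h}_{\et}&=X(\A)^{\Br_{p'}}\cap X(\A)^{\et\ab}.
\end{align*}
\end{thm}

\subsection{Duality for Two-Term Complexes}

As in \cite[\S10]{HS}, the arithmetic input is a duality statement for complexes.

\begin{prop}\label{p:dual}
Let $C$ be a two-term complex of finite commutative $K$-group schemes, in degrees $1,0$ or in degrees $2,1$. Let $\alpha\in\HH^0(X,C)$. Suppose that $x\in X(\A)$ is orthogonal to $\alpha\cup b\in\Br X$ for all $b\in\HH^2(K,\widehat C)$.
\begin{enumerate}
\item For all large $S$ there is $a\in\HH^0(\OO_S,C)$ with $a_v=\alpha(x_v)$ for $v\in S$. At the archimedean places this equality is in Tate cohomology.
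\item If $C$ is in degrees $2,1$, then $x$ survives $\alpha:X\to|C|$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $S_0$ so that $C$ and its homology extend to finite flat group schemes over $\OO_{S_0}$, and $\alpha(x_v)$ is integral outside $S_0$. Let $S\supseteq S_0$.

(1) By (A4) and the five lemma, $\HH^1_c(\OO_S,C)\to\HH^2(\OO_S,\widehat C)^\vee$ is bijective. Let $b\in\HH^2(\OO_S,\widehat C)$. For $v\notin S$ the class $\alpha(x_v)\cup b$ comes from $\Br\OO_v=0$. So the hypothesis gives $\sum_{v\in S}\inv_v(\alpha(x_v)\cup b)=0$. Hence $(\alpha(x_v))_{v\in S}$ has boundary $0$ in $\HH^1_c(\OO_S,C)$, and so it comes from $\HH^0(\OO_S,C)$.

(2) In this case Tate cohomology and ordinary cohomology of $C$ agree in degree $0$. Let $\Sigma_S$ be the set of $a\in\HH^0(K,C)$ which equal $\alpha(x_v)$ for $v\in S$ and are integral elsewhere. These sets are non-empty by (1), and they decrease as $S$ grows. It remains to show that $\Sigma_{S_0}$ is finite, for then they have a common element.

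Put $A=H_1(C)$ and $M=H_2(C)$. The image of $\Sigma_{S_0}$ in $H^1(K,A)$ is finite by (A3). For $v\notin S_0$ both maps
$$\HH^0(\OO_v,C)\longrightarrow H^1(\OO_v,A)\longrightarrow H^1(K_v,A)$$
are injective, the first because $H^2(\OO_v,M)=0$ and the second because $A$ is finite. So two elements of $\Sigma_{S_0}$ with the same image in $H^1(K,A)$ agree at every place. Now apply Proposition \ref{p:finite} to $|C|$.
\end{proof}

\begin{lem}\label{l:abneutral}
If $X(\A)^{\fin\ab}\ne\emptyset$, then $H^2(K,A)\to H^2(X,A)$ is injective for every finite commutative group scheme $A$.
\end{lem}
\begin{proof}
Let $e$ be in the kernel, and efface it by $A\subseteq N$. Then $e$ is the boundary of a class in $H^1(K,N/A)$, that is, of an extension of $\ZZ$ by $N/A$. Reduce this extension modulo the order $m$ of $N$. We get an extension $N'$ of $\ZZ/m$ by $N/A$. For the complex $C=[N\to N']$ in degrees $1,0$ and any $K$-scheme $T$, there is an exact sequence
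$$\HH^0(T,C)\xrightarrow{\ \deg\ }H^0(T,\ZZ/m)\longrightarrow H^2(T,A),\qquad 1\mapsto\pm e_T .$$
So there is $\alpha\in\HH^0(X,C)$ of degree $1$.

Let $x\in X(\A)^{\fin\ab}$ and $b\in\HH^2(K,\widehat C)$. Efface the image of $b$ in $H^2(K,\widehat{N'})$ by $\widehat{N'}\subseteq P$. Pushing out gives a quasi-isomorphism $\widehat C\to[P\to Q]$, and now $b$ comes from some $b'\in H^1(K,Q)$. Dually, $C$ is quasi-isomorphic to $[\widehat Q\to\widehat P]$. Thus $\alpha$ has an image $\alpha'\in H^1(X,\widehat Q)$, and $\alpha\cup b=\pm\alpha'\cup b'$. The family $\alpha'(x_v)$ is global. By the reciprocity law, $x$ is orthogonal to $\alpha\cup b$.

By Proposition \ref{p:dual}(1), some element of $\HH^0(K,C)$ agrees with $\alpha(x_v)$ at a finite place. It has degree $1$, and so $e=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:homology}}

The stacks $\B A$ and $\EM(\mu_m,2)$ are abelian $K$-spaces, and a Brauer class of order $m$ comes from $H^2(X,\mu_m)$. This gives the four inclusions $\subseteq$.

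A $1$-truncated abelian $K$-space is a gerbe banded by some $A$. If $X$ maps to it, its class dies in $H^2(X,A)$. If $x\in X(\A)^{\fin\ab}$, then Lemma \ref{l:abneutral} shows that the gerbe is $\B A$, and so $x$ survives the map. This proves the first equality.

Let $x\in X(\A)^{\Br}$. Proposition \ref{p:dual}(2), applied to $[0\to A]$, shows that $x\in X(\A)^{\fin\ab}$. Let $X\to\Y$ be a map to an abelian $K$-space. By Proposition \ref{p:two} we may assume that $\Y$ is $2$-truncated. By the first equality, $x$ survives $X\to P_1\Y$. So the fibre of $\Y\to P_1\Y$ over some $K$-point has points everywhere locally. By (A1) it has a $K$-point. Hence the torsor $\Y$ is trivial, and $\Y\simeq|C|$ with $C$ in degrees $2,1$. Proposition \ref{p:dual}(2) now gives the second equality.

An \'etale abelian $K$-space is the product of its prime-to-$p$ part and its $p$-primary part. For the first factor, the arguments above use only groups and Brauer classes of order prime to $p$. For the second, note that $H^i(K,N)$ and $H^i(K_v,N)$ vanish for $i\ge2$ when $N$ is an \'etale $p$-group. So its $1$-truncation is of the form $\B A$, and the proof of Proposition \ref{p:two} also works for $n=2$. Thus every point of $X(\A)^{\et\ab}$ survives the map to this factor. \qed

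\section{The Homotopy Obstruction and the \'Etale-Brauer Obstruction}\label{s:homotopy}

Consider the following condition, which holds if $X$ is proper or affine:
\begin{equation}\tag{$*$}
\dim_KH^2(X',\OO_{X'})<\infty\quad\text{for every finite \'etale }X'\to X .
\end{equation}

\begin{thm}\label{t:homotopy}
In each row of the table, the adelic points which survive all maps to $K$-spaces of the given class form the given set.
\begin{center}
\begin{tabular}{l|l}
all $K$-spaces & $X(\A)^{\fin,\Br}$\\
finite $K$-spaces, provided $X$ satisfies $(*)$ & $X(\A)^{\fin,\Br}$\\
finite $K$-spaces with \'etale $\pi_1$ & $X(\A)^{\et,\Br}$\\
\'etale $K$-spaces & $X(\A)^{\et,\Br_{p'}}$
\end{tabular}
\end{center}
\end{thm}

\subsection{Simply Connected Targets}

\begin{prop}\label{p:sc}
Let $Y$ be a $K$-scheme and $\Y$ a $K$-space with trivial $\pi_1$. Every $y\in Y(\A)^{\Br}$ survives every map $Y\to\Y$. If $\Y$ is \'etale, $y\in Y(\A)^{\Br_{p'}}$ suffices.
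\end{prop}
\begin{proof}
By Proposition \ref{p:two} we may assume that $\Y$ is a $2$-gerbe, with band $M$. It has points everywhere locally, so $\Y\simeq\EM(M,2)$ by (A1). The map is then a class $\alpha\in H^2(Y,M)$. By Lemma \ref{l:adelic} and (A2), almost all $\alpha(y_v)$ vanish. For $\chi\in\Hom(M,\Gm)$ we have $\chi_*\alpha\in\Br Y$, and its order is prime to $p$ if $M$ is \'etale. So $y$ is orthogonal to it. By (A2) the family $\alpha(y_v)$ is global.
\end{proof}

\subsection{Brauer Classes on a Torsor}

Let $Y\to X$ be a torsor under a finite group scheme $G$. We push Brauer classes from $Y$ down to $X$. Demarche \cite{De} uses Weil restriction in a similar way, at the level of torsors.

Let $R=\Mor(G,\Gm)$ be the smooth group of units of $\OO(G)$, with $G$ acting by translation. As a sheaf on $\B G$, it is the direct image of $\Gm$ under $\Spec K\to\B G$. We use the same letter for a sheaf on $\B G$ and for its pullback to $X$. Higher direct images of $\Gm$ under finite maps vanish, so
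\begin{equation}\label{e:shapiro}
H^2(X,R)\cong H^2(Y,\Gm).
\end{equation}
This map is restriction to $Y$ followed by evaluation $\epsilon:R\to\Gm$ at the identity.

\begin{prop}\label{p:reduce}
Let $\beta\in\Br Y$ have order $m$. Then $\beta$ comes from $H^2(X,M)$ for a $G$-stable closed subgroup $M\subseteq R$ of finite exponent. One can take $M$ finite if $G$ is \'etale or $X$ satisfies $(*)$. One can take $M$ \'etale if $G$ is \'etale and $p\nmid m$.
\end{prop}

When $G$ is not \'etale, $R$ has a unipotent part, and multiplication by $p$ is not an isogeny. We remove this part with the following lemma. A finiteness condition on coherent $H^1$ plays a similar role for towers of torsors in \cite{ABETZ}. For $q$ a power of $p$, write $\Fr:Z\to Z^{(q)}$ for the relative Frobenius.

\begin{lem}\label{l:unip}
Let $p>0$, let $X'$ be a $K$-scheme with $\dim_KH^2(X',\OO)<\infty$, and let $U$ be a split commutative unipotent $K$-group. Every $\gamma\in H^2(X',U)$ dies in $H^2(X',U/N)$ for some finite subgroup scheme $N\subseteq U$.
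\end{lem}
\begin{proof}
We use induction on $\dim U$. Choose a surjection $\pi:U\to\Ga$ with split kernel $U_1$. The images of $\pi_*\gamma\in H^2(X',\OO)$ under the maps $u\mapsto u^{p^j}$ are linearly dependent over $K$. So $\pi_*\gamma$ is killed by a non-zero additive polynomial. Equivalently, it dies in $H^2(X',\Ga/D)$, where $D$ is the finite kernel of that polynomial.

Choose $q$ with $\Fr(D)$ \'etale. Lift the $K^s$-points of $\Fr(D)$ to $U^{(q)}(K^s)$. The lifts and their conjugates generate a finite \'etale subgroup of $U^{(q)}$, because $U$ has finite exponent. Let $N'\subseteq U$ be its preimage under $\Fr$, which is finite. Since $U_1$ is smooth, $\pi$ maps the Frobenius kernel of $U$ onto that of $\Ga$. Hence $\pi(N')=\Fr^{-1}\Fr(D)\supseteq D$.

The image of $\gamma$ in $H^2(X',U/N')$ therefore comes from $U_1/(U_1\cap N')$. This is a split unipotent group of smaller dimension, so the induction hypothesis applies.
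\end{proof}

\begin{proof}[Proof of Proposition \ref{p:reduce}]
If $G$ is \'etale, then $R$ is a torus and we take $M=R[m]$.

In general, choose $q$ so that $\Fr:G\to G^{(q)}$ has kernel $G^0$. Its image $E$ is \'etale, and multiplication $E\times I\to G^{(q)}$ is an isomorphism of schemes, where $I=(G^{(q)})^0$. So we have an isogeny
$$\Fr:R\longrightarrow R^{(q)}=\Mor(E,R'),\qquad R'=\Mor(I,\Gm).$$
By naturality of Frobenius it is $G$-equivariant, where $G$ acts on the target through translation on $E$. The ring $\OO(I)$ is local with residue field $K$. Filtering by powers of its maximal ideal gives $R'=\Gm\times U$ with $U$ split unipotent.

The $E$-torsor $X'=Y/G^0$ is finite \'etale over $X$. Hence
$$H^2(X,\Mor(E,A))=H^2(X',A)$$
naturally in the commutative $K$-group $A$. The image of $\beta$ is thus a pair
$$(\gamma_1,\gamma_2)\in H^2(X',\Gm)\times H^2(X',U),\qquad m\gamma_1=0.$$
Choose $N\subseteq U$ such that $\gamma_2$ dies in $H^2(X',U/N)$. We can always take $N=U$. Under $(*)$ we can take $N$ finite, by Lemma \ref{l:unip}. The equivariant epimorphism
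$$R\longrightarrow\Mor\left(E,\ R'/(\mu_m\times N)\right)$$
kills $\beta$. So $\beta$ comes from its kernel $M$, which is an extension of $\Mor(E,\mu_m\times N)$ by the finite group $\ker\Fr$. This group has finite exponent, and it is finite if $N$ is.
\end{proof}

\subsection{Proof of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{t:homotopy}]
Fix a row of the table. Below, ``torsor'' and ``Brauer class'' mean those allowed in the set of that row.

Let $x$ lie in that set, and let $X\to\Y$ be a map to a $K$-space of the given class. By Proposition \ref{p:neutral}, $P_1\Y\simeq\B G$. Let $Y\to X$ be the resulting torsor. Then $x$ lifts to an adelic point $y$ of some $Y^\sigma$ which is orthogonal to all Brauer classes. The scheme $Y^\sigma$ maps to the fibre of $\Y\to\B G$ over $\sigma$, which is simply connected. By Proposition \ref{p:sc}, $y$ survives this map. Hence $x$ survives $X\to\Y$.

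Conversely, let $x$ survive all maps to $K$-spaces of the given class, and let $t:X\to\B G$ be a torsor. Suppose that no lift of $x$ to a twist is orthogonal to all Brauer classes. By Proposition \ref{p:finite}, $x$ lifts to only finitely many twists. By Lemma \ref{l:adelic}(2) and compactness, there are finitely many pairs
$$\sigma_k\in\B G(K),\qquad\beta_k\in\Br Y^{\sigma_k}$$
with the following property: for every lift $y\in Y^\sigma(\A)$ of $x$ there is $k$ such that $\sigma_k=\sigma$ and $y$ is not orthogonal to $\beta_k$. Here we use one representative $\sigma$ of each isomorphism class.

Apply Proposition \ref{p:reduce} to the torsor $Y^{\sigma_k}$ under $\mathrm{Aut}(\sigma_k)$. We get a subsheaf $M_k\subseteq(\sigma_k)_*\Gm$ on $\B G$ and a class $\alpha_k\in H^2(X,M_k)$ which gives $\beta_k$ under \eqref{e:shapiro}. Put $M=\prod_kM_k$ and $\alpha=(\alpha_k)$. Let $\Y\to\B G$ be the relative Eilenberg--MacLane stack $\EM(M,2)$. It has $\pi_1=G$ and $\pi_2=M$, so the $M_k$ can be chosen to put it in the given class. A map $T\to\Y$ consists of a map $T\to\B G$ and a class in $H^2(T,M)$. In particular we have $f=(t,\alpha):X\to\Y$.

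The point $x$ survives $f$. So there are a $K$-point $(\sigma,a)$ of $\Y$, with $a\in H^2(K,\sigma^*M)$, and paths from it to the points $f(x_v)$. These paths project to isomorphisms $t(x_v)\cong\sigma$ over $K_v$. They therefore define a lift $y\in Y^\sigma(\A)$ of $x$, and for this lift
$$\alpha|_{Y^\sigma}(y_v)=a_v\quad\text{in }H^2(K_v,\sigma^*M)\ \text{ for all }v.$$
For any $k$ with $\sigma_k=\sigma$, apply $\epsilon:\sigma^*M_k\to\Gm$. We find that the $\beta_k(y_v)$ are the localizations of one class in $\Br K$. So $y$ is orthogonal to all these $\beta_k$, a contradiction.
\end{proof}

Theorem \ref{t:A} now follows from Theorems \ref{t:fin}, \ref{t:homology} and \ref{t:homotopy} and Proposition \ref{p:two}. Adding Proposition \ref{p:comp} gives Theorem \ref{t:B}. Theorem \ref{t:C} is contained in Theorem \ref{t:homotopy}.

\section{Counterexamples}\label{s:ex}

The three subsections prove the three parts of Theorem \ref{t:D}.

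\subsection{A Variety Which Is Not Unibranch}

Let $K$ be a number field. The example is a twisted union of linear spaces. Twisted unions of lines were used for arithmetic counterexamples by Harpaz and Skorobogatov \cite{HSk}. Unions of linear spaces with prescribed fundamental group appear in \cite{KK}.

Put $G=(\ZZ/2)^2$. There is a $G$-extension $L/K$ whose decomposition groups are all cyclic. Indeed, take a quadratic extension $L_1$ and a prime $\ell\equiv1 \bmod 8\,\mathrm{disc}(L_1)$ which splits completely in $L_1$, and put $L=L_1(\sqrt\ell)$.

\begin{lem}\label{l:group}
There is an exact sequence $1\to\Delta\to\Pi\to G\to1$ of finitely presented groups such that:
\begin{enumerate}
\item every involution of $G$ lifts to an involution of $\Pi$, but no finite subgroup of $\Pi$ maps onto $G$;
\item $\Delta$ has no non-trivial finite quotient, and $H_1(\Delta,\ZZ)=H_2(\Delta,\ZZ)=0$.
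\end{enumerate}
\end{lem}
\begin{proof}
By \cite[Thm.~A]{Bri} there is a finitely presented acyclic group $J$ which has no proper subgroup of finite index and contains every finitely presented group. Map $\Pi_0=\ZZ/2*\ZZ/2*\ZZ/2$ to $G$ by the three involutions. Given $\Pi_i\to G$ with kernel $\Delta_i$, embed $\Delta_i$ in $J$. Put $\Pi_{i+1}=\Pi_i*_{\Delta_i}J$, and map $J$ trivially to $G$.

A finite subgroup of an amalgam is conjugate into a factor, so every $\Pi_i$ satisfies (1). The group $\Delta_{i+1}$ is the amalgam of four copies of $J$ along $\Delta_i$. So it has no non-trivial finite quotient, and Mayer--Vietoris gives $\widetilde H_k(\Delta_{i+1})\cong\widetilde H_{k-1}(\Delta_i)^3$. Take $\Pi=\Pi_2$.
\end{proof}

Start with the Cayley $2$-complex of $\Pi$. For each of three involutions $\tau$ lifting those of $G$, choose a $\tau$-equivariant map to it from the antipodal circle. Attach the $\Pi$-orbit of a disc, rotated by $\tau$, along this map. The result is simply connected, and $\Delta$ acts freely on it. Its quotient by $\Delta$ is a finite $G$-complex with fundamental group $\Delta$. Since $H_2(\Delta)=0$, its second homology is spherical, and we kill it by attaching finitely many free $G$-orbits of $3$-cells.

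Up to equivariant homotopy equivalence, we obtain a finite simplicial $G$-complex $T$ with $H_1(T)=H_2(T)=0$, in which every cyclic subgroup of $G$ fixes a vertex. The group $\Pi$ acts on the universal cover $\widetilde T$, and $T=\widetilde T/\Delta$.

Let $V$ be the set of vertices of $T$. Let $X_0\subseteq\PP((K^2)^V)$ be the reduced union of the linear spaces $\PP_s=\PP((K^2)^s)$, for $s$ a simplex of $T$. Let $X=(X_0\otimes_KL)/G$ be its twist. Each decomposition group fixes a vertex, and so acts trivially on the corresponding line. Hence $X(\A)\ne\emptyset$.

\begin{lem}
The variety $\overline X=X\otimes\overline K$ has trivial \'etale fundamental group, and $\Br K\to H^2(X,\Gm)$ is onto.
\end{lem}
\begin{proof}
Consider the closed cover by the $\PP_s$ with $s$ maximal. Its nerve is homotopy equivalent to $T$, and its non-empty intersections are projective spaces of positive dimension. By van Kampen's theorem $\pi_1(X_0(\mathbb C))=\Delta$, whose profinite completion is trivial.

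For closed subschemes $Z,Z'$ with scheme-theoretic union and intersection, the sequence of \'etale sheaves
$$1\to\OO^*_{Z\cup Z'}\to\OO^*_Z\times\OO^*_{Z'}\to\OO^*_{Z\cap Z'}\to1$$
is exact. Intersections of reduced unions of coordinate subspaces are reduced. So, by induction, the \v Cech complex of our closed cover resolves $\Gm$. For $b=0,1,2$, the $b$-th row of the resulting spectral sequence is the cohomology of $T$ with coefficients $\overline K^*$, $\ZZ$ and $0$ respectively. As $H_1(T)=H_2(T)=0$, we get
$$H^0(\overline X,\Gm)=\overline K^*,\qquad\Pic\overline X=\ZZ\cdot\OO(1),\qquad H^2(\overline X,\Gm)=0.$$
The Hochschild--Serre spectral sequence gives the last claim.
\end{proof}

So every finite torsor over $X$ comes from $K$, and has a twist with a section. Hence $X(\A)^{\fin,\Br}=X(\A)$, also when non-torsion classes are allowed.

On the other hand, for $i\in V$ consider the open subset of $X_0$ where the $i$-th pair of coordinates is non-zero. These sets form a cover with nerve $T$. So $\widetilde T\to T$ induces a Zariski locally trivial $\Delta$-torsor $\widetilde X_0\to X_0$, on which $\Pi$ acts. Then $\widetilde X_0\otimes_KL\to X$ is a $\Pi$-torsor which induces the $G$-torsor $X\otimes_KL$. It defines a map
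$$X\longrightarrow\G=\B\Pi\times_{\B G}\Spec K,$$
where $\Spec K\to\B G$ classifies $L$. The gerbe $\G$ is presented by the nerve $\mathbf E\Pi/\Delta$ of a groupoid, with $\Gamma$ acting through $G$. By \S\ref{ss:orig}, the map factors through some $P_1\X_\U$.

A $K$-point of $\G$ gives a continuous homomorphism from $\Gamma$ to the discrete group $\Pi$ which lifts $\Gamma\to G$. Its image would be a finite subgroup mapping onto $G$, contrary to Lemma \ref{l:group}. Hence $P_1\X_\U$ has no homotopy fixed point. Both $X(\A)^{h,1}_{\HS}$ and $X(\A)^{h}_{\HS}$ are therefore empty. \qed

\subsection{Non-Torsion Classes on a Normal Variety}

Let $K$ be a number field. That singular points produce non-torsion classes in $H^2(X,\Gm)$ is classical \cite{Gr}. Let $D$ be a quaternion division algebra, with norm form $q(x_1,\dots,x_4)$. Choose a cubic form $c$ such that the curve $q=c=0$ in $\PP^3$ is smooth, and put
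$$X:\quad x_0q+c=0\quad\text{in }\PP^4 .$$
The only singular point of $X$ is the node $P=(1:0:0:0:0)$, so $X$ is normal. The blow-up $\pi:\widetilde X\to X$ of $P$ is also the blow-up of $\PP^3$ along the curve. Hence $\overline X$ is simply connected and $H^2(\widetilde X,\Gm)=\Br K$.

The exceptional quadric $Q=\{q=0\}$ is the product of two copies of the conic of $D$. As for any threefold node, $R^1\pi_*\Gm$ is supported at $P$ with stalk $\Pic\overline Q=\ZZ^2$. Here $\Gamma$ acts trivially on it. The Leray spectral sequence gives an exact sequence
$$\Pic\widetilde X\longrightarrow\ZZ^2\xrightarrow{\ \partial\ }H^2(X,\Gm)\longrightarrow\Br K .$$
The two generators of $\Pic\widetilde X$ restrict to $(1,1)$ and $(3,3)$. So
$$H^2(X,\Gm)=\Br K\oplus\ZZ\beta,\qquad\beta=\partial(1,0).$$
The torsion subgroup is $\Br K$. By Theorem \ref{t:B}, $X(\A)^h_{\HS}=X(\A)$.

The class $\beta$ vanishes on $X\setminus\{P\}$. By functoriality of the spectral sequence, $\beta(P)$ is the obstruction to descending $\OO(1,0)$ to $Q$, which is $[D]$. Take the adelic point equal to $P$ at one place where $D$ ramifies, and to a fixed smooth rational point at all other places. It is not orthogonal to $\beta$. \qed

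\subsection{Open Varieties in Characteristic $p$}

Let $p>0$ and $G=\alpha_p=\Spec K[t]/(t^p)$. Consider the central extension
\begin{equation}\label{e:ext}
1\longrightarrow R\longrightarrow\Mor(G,\mathrm{GL}_p)\longrightarrow H\longrightarrow1,
\end{equation}
where $R=\Mor(G,\Gm)$ and $H=\Mor(G,\mathrm{PGL}_p)$. As a variety, $H$ is the product of $\mathrm{PGL}_p$ and an affine space. The group $G$ acts on $H$ by translation.

Embed $H\rtimes G$ in some $\mathrm{GL}_r$ so that it meets the scalars trivially. Let $W$ be the set of matrices of maximal rank in the projective space $\PP$ of $r\times(r+3)$ matrices. Its complement has codimension $4$. So $\OO(W)=K$ and $H^1(W,\OO)=0$, and $\Br W=\Br K$ by purity \cite{Ce19}. Put
$$Y=W/H,\qquad X=W/(H\rtimes G).$$
Both are homogeneous spaces of $\mathrm{GL}_{r+3}$, so they are smooth, geometrically integral and quasi-projective. The map $Y\to X$ is a $G$-torsor. Fix a point of $W(K)$, with images $y_0$ and $x_0$.

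Evaluation $H\to\mathrm{PGL}_p$ at $0\in G$ turns $W\to Y$ into a $\mathrm{PGL}_p$-torsor. Let $\beta\in\Br Y$ be its class. Then $\beta(y_0)=0$. Fix a place $w$. The twist of $W$ by an $H$-torsor over $K_w$ is open in a projective space, so it has a $K_w$-point. Hence there is $y_w\in Y(K_w)$ with $\beta(y_w)\ne0$. Let $y\in Y(\A)$ equal $y_w$ at $w$ and $y_0$ elsewhere, and let $x\in X(\A)$ be its image.

Then $y\notin Y(\A)^{\Br}$. Since $G$ is infinitesimal, a $G$-torsor over $K$ with a $K_v$-point is trivial, and $y$ is the only lift of $x$ to any twist. So $x\notin X(\A)^{\fin,\Br}$. We shall show that $y\in Y(\A)^h_{\HS}$, and that $x$ survives every map to a finite $K$-space.

\begin{lem}\label{l:inv}\leavevmode
\begin{enumerate}
\item A finite torsor over $Y$ which is trivial at $y_0$ is trivial. A torsor over $X$ under a finite group scheme $F$ which is trivial at $x_0$ is induced from $Y\to X$ by a homomorphism $G\to F$.
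\item The classes in $\Br Y$ which vanish at $y_0$ are the multiples of $\beta$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) On a regular scheme, finite torsors extend across closed subsets of codimension at least $2$ \cite[\S7.1]{CS}. A pointed finite torsor over $\PP$ is trivial \cite[Ch.~II]{No}. So our torsor becomes trivial on $W$. As $\OO(W)=K$, its descent datum is a homomorphism from $H$, respectively $H\rtimes G$, to a finite group scheme. Such a homomorphism is trivial on the smooth connected group $H$.

(2) These classes die on $W$. Use the descent spectral sequence with $E_1^{a,b}=H^b(H^a\times W,\Gm)$. All units are constant, so $E_2^{2,0}=0$. The differential $E_1^{0,1}\to E_1^{1,1}$ vanishes, because $\OO(1)$ is linearized. So our classes embed in $\Pic(H\times W)=\ZZ/p\oplus\ZZ$. They are torsion, so they form a group of order at most $p$. This group contains $\beta\neq0$.
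\end{proof}

By the lemma and Theorem \ref{t:B}, $Y(\A)^h_{\HS}=Y(\A)$. This proves the claim about $Y$.

For the claim about $X$, we differentiate Brauer classes along the action $\mu:G\times Y\to Y$. Let $\lambda:R\to\Ga$ be the homomorphism $a_0+a_1t+\cdots\mapsto a_1/a_0$. Define
$$\delta:\ \Br Y\xrightarrow{\ \mu^*\ }H^2(G\times Y,\Gm)=H^2(Y,R)\xrightarrow{\ \lambda_*\ }H^2(Y,\Ga).$$

\begin{lem}\label{l:der}
No non-zero additive polynomial $\phi:\Ga\to\Ga$ kills $\delta\beta$.
\end{lem}
\begin{proof}
For a point $g$ of $G$, the pullback of the torsor $W$ by $g:Y\to Y$ is its pushout by the automorphism $g$ of $H$. Apply this to the universal point of $G$. We find that $\mu^*\beta\in H^2(Y,R)$ is the boundary of $[W]\in H^1(Y,H)$ for \eqref{e:ext}, up to the automorphism $t\mapsto-t$.

So $\pm\phi_*\delta\beta$ is the boundary of $[W]$ for the pushout of \eqref{e:ext} along $\phi\lambda$. Central extensions of $H$ by $\Ga$ are classified by the Hochschild group $H^2(H,\Ga)$. Since $\OO(W)=K$ and $H^1(W,\OO)=0$, the descent spectral sequence shows that this group injects into $H^2(Y,\Ga)$.

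Suppose that $\phi_*\delta\beta=0$. Then the pushout splits, so $\phi\lambda$ extends to a homomorphism $\Mor(G,\mathrm{GL}_p)\to\Ga$. For $u\in\overline K$, the scalar matrix $1+ut$ has determinant $(1+ut)^p=1$. So it lies in the perfect group $\mathrm{SL}_p(\overline K[t]/(t^p))$, and the homomorphism kills it. Thus $\phi(u)=0$ for all $u$.
\end{proof}

Let $X\to\Y$ be a map to a finite $K$-space. By Proposition \ref{p:two} we may assume that $\Y$ is $2$-truncated. By Lemma \ref{l:inv}(1), the map $X\to P_1\Y$ factors through $\B G$. Replacing $\Y$ by its pullback, we may assume that $P_1\Y=\B G$. On the fibres over the base point we get a $G$-equivariant map $Y\to\F$. The point $y_0$ identifies $\F$ with $\EM(M,2)$, where $M$ is finite. The map becomes a class $\alpha\in H^2(Y,M)$ with $\alpha(y_0)=0$.

The action of $G$ on $\EM(M,2)$ is a self-map of this stack over the scheme $G$. Such a map is an endomorphism $\rho$ of $M_G$ followed by a translation by some $c\in H^2(G,M)$. So equivariance gives
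$$\mu^*\alpha=\rho_*\alpha+c\qquad\text{on }G\times Y .$$
Let $\chi\in\Hom(M,\Gm)$, and let $\theta:M\to R$ be adjoint to $\chi\rho$. Since $H^2(K,\Ga)=0$, we obtain
$$\delta(\chi_*\alpha)=(\lambda\theta)_*\alpha .$$
The right side is killed by a non-zero additive polynomial, namely one that vanishes on the finite subgroup $\lambda\theta(M)\subset\Ga$. By Lemma \ref{l:inv}(2), $\chi_*\alpha$ is a multiple of $\beta$. By Lemma \ref{l:der} it must be $0$.

This holds for all $\chi$, so the family $\alpha(y_v)$ is global by (A2). Hence $y$ survives $Y\to\F$, and $x$ survives $X\to\Y$. This completes the proof of Theorem \ref{t:D}. \qed

\begin{thebibliography}{ABETZ}

\bibitem[ABETZ]{ABETZ} M. Antei, I. Biswas, M. Emsalem, F. Tonini, L. Zhang, \emph{Nori fundamental gerbe of essentially finite covers and Galois closure of towers of torsors}, Selecta Math. 25 (2019).

\bibitem[AM]{AM} M. Artin, B. Mazur, \emph{Etale homotopy}, Lecture Notes in Math. 100, Springer, 1969.

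\bibitem[BS]{BS} I. Barnea, T. Schlank, \emph{A projective model structure on pro-simplicial sheaves, and the relative \'etale homotopy type}, Adv. Math. 291 (2016).

\bibitem[Bri]{Bri} M. Bridson, \emph{The homology of groups, profinite completions, and echoes of Gilbert Baumslag}, arXiv:1907.08072.

\bibitem[Cao]{Cao} Y. Cao, \emph{Sous-groupe de Brauer invariant et obstruction de descente it\'er\'ee}, Algebra Number Theory 14 (2020).

\bibitem[CDX]{CDX} Y. Cao, C. Demarche, F. Xu, \emph{Comparing descent obstruction and Brauer--Manin obstruction for open varieties}, Trans. Amer. Math. Soc. 371 (2019).

\bibitem[Ce15]{Ce15} K. \v Cesnavi\v cius, \emph{Poitou--Tate without restrictions on the order}, Math. Res. Lett. 22 (2015).

\bibitem[Ce19]{Ce19} K. \v Cesnavi\v cius, \emph{Purity for the Brauer group}, Duke Math. J. 168 (2019).

\bibitem[CS]{CS} K. \v Cesnavi\v cius, P. Scholze, \emph{Purity for flat cohomology}, Ann. of Math. 199 (2024).

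\bibitem[CoS]{CoS} D. Corwin, T. Schlank, \emph{Brauer and \'etale homotopy obstructions to rational points on open covers}, arXiv:2006.11699.

\bibitem[De]{De} C. Demarche, \emph{Obstruction de descente et obstruction de Brauer--Manin \'etale}, Algebra Number Theory 3 (2009).

\bibitem[DH]{DH} C. Demarche, D. Harari, \emph{Artin--Mazur--Milne duality for fppf cohomology}, Algebra Number Theory 13 (2019).

\bibitem[DHI]{DHI} D. Dugger, S. Hollander, D. Isaksen, \emph{Hypercovers and simplicial presheaves}, Math. Proc. Cambridge Philos. Soc. 136 (2004).

\bibitem[Gr]{Gr} A. Grothendieck, \emph{Le groupe de Brauer II}, in: Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968.

\bibitem[HaSt]{HaSt} D. Harari, J. Stix, \emph{Descent obstruction and fundamental exact sequence}, arXiv:1005.1302.

\bibitem[HS]{HS} Y. Harpaz, T. Schlank, \emph{Homotopy obstructions to rational points}, in: London Math. Soc. Lecture Note Ser. 405 (2013). Numbering as in arXiv:1110.0164.

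\bibitem[HSk]{HSk} Y. Harpaz, A. Skorobogatov, \emph{Singular curves and the \'etale Brauer--Manin obstruction for surfaces}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).

\bibitem[KK]{KK} M. Kapovich, J. Koll\'ar, \emph{Fundamental groups of links of isolated singularities}, J. Amer. Math. Soc. 27 (2014).

\bibitem[LLLZ]{LLLZ} D. Li, S. Liu, C. Lv, C. Zhang, \emph{Descent and Brauer--Manin obstructions on Deligne--Mumford stacks}, arXiv:2608.24649.

\bibitem[Lu]{Lu} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton, 2009.

\bibitem[LWZ]{LWZ} C. Lv, H. Wu, X. Zhang, \emph{Comparing local-global obstructions on algebraic stacks}, arXiv:2608.02141.

\bibitem[Mi]{Mi} J. Milne, \emph{Arithmetic duality theorems}, 2nd ed., 2006.

\bibitem[No]{No} M. Nori, \emph{The fundamental group-scheme}, Proc. Indian Acad. Sci. Math. Sci. 91 (1982).

\bibitem[Pr]{Pr} J. Pridham, \emph{Non-abelian reciprocity laws and higher Brauer--Manin obstructions}, arXiv:1704.03021.

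\bibitem[Ro]{Ro} Z. Rosengarten, \emph{Tate duality in positive dimension over function fields}, Mem. Amer. Math. Soc. 290 (2023); arXiv:1805.00522.

\bibitem[Sk99]{Sk99} A. Skorobogatov, \emph{Beyond the Manin obstruction}, Invent. Math. 135 (1999).

\bibitem[Sk09]{Sk09} A. Skorobogatov, \emph{Descent obstruction is equivalent to \'etale Brauer--Manin obstruction}, Math. Ann. 344 (2009).

\end{thebibliography}
\end{document}
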